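\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1}\ }
\newcommand{\intro}[1]{\par\medskip\noindent\textbf{#1}\ }
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\M}{\overline{M}}
\newcommand{\eps}{\varepsilon}

\title{Characteristic numbers and Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of plane curves of degree $d$ and genus $g$ through given points and
tangent to given lines is estimated uniformly in $d$, $g$ and the number of lines.
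For $g/(d\log^6d)\to\infty$ it is the saddle-point value of a product of Eisenstein
series, up to a factor between $1$ and $1.052$ for each line and an error
subexponential in $g$. For curves in $\P^1\times\P^1$ tangent to members of one
ruling, the exact exponential rate is found. The upper bounds come from descendant
invariants of an abelian surface in a primitive class, where there are no multiple
covers. The lower bounds come from random floor diagrams.
\end{abstract}

\section*{Introduction}

\intro{Characteristic numbers and multiple covers.}
Let $N_d(a,b)$ be the number of irreducible plane curves of degree $d$ and geometric
genus $g$ that contain $a$ general points and touch $b$ general lines, where
$n=a+b=3d+g-1$. For $b=0$ these numbers were computed in every genus by
Caporaso-Harris~\cite{CH}. For arbitrary $b$, the problem was solved in genus $0$ by
Pandharipande~\cite{Pand}, in genus $1$ by Vakil~\cite{V1}, and in genus $2$ by
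Graber-Kock-Pandharipande~\cite{GKP}. For smooth curves, complete lists exist up to
degree $4$ (Vakil~\cite{V4}), and degree $5$ has recently been announced by
Kretschmer~\cite{Kr}.

The method of \cite{GKP} is to write tangency as a descendant insertion and to
subtract the unwanted solutions. The obstacle in higher genus is that a multiple
cover can satisfy tangency conditions by means of its branch points, and the list of
such contributions grows with the genus. The present paper finds the size of the
characteristic numbers in high genus without evaluating any of these contributions.

\intro{Eisenstein series.}
Let $\sigma(k)$ be the sum of the divisors of $k$, and put
\[
A(q)=\sum_{k\ge1}k\sigma(k)q^k,\qquad B(q)=2\sum_{k\ge1}\sigma(k)q^k .
\]
The main result (Theorem~\ref{plane}) is that a point condition weighs $A$ and a
tangent line weighs nearly $dB$. Precisely, for all $d,a,b$,
\[
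N_d(a,b)=\min_{q}\frac{A(q)^a\,(dB(q))^b}{q^{d(d+3)/2}}\cdot
\exp\Big(\vartheta\,\frac{b^2}{20n}+O(n^{2/3}d^{1/3}\log^2d)\Big),
\qquad 0\le\vartheta\le1 .
\]
(For smooth curves the minimum is the limit at $q=0$.) The $O$-term is $o(n)$ as soon
as $g/(d\log^6d)\to\infty$. If moreover $g/d^2\to0$, then for instance the number of
curves tangent to $n$ general lines eventually satisfies
\[
\big(1.51\,d^5/g^2\big)^n\le N_d(0,n)\le\big(1.60\,d^5/g^2\big)^n .
\]

On $\P^1\times\P^1$, with $b_1$ vertical and $b_2$ horizontal tangent lines, the term
$b^2/20n$ is replaced by $b_1b_2/5n$ (Theorem~\ref{quadric}). So when $b_2=0$ the
exponential rate is determined exactly. In this case one is prescribing branch points
of a projection, as in the Hurwitz-Severi problem of Burman-Shapiro~\cite{BS}.

\intro{Descendant invariants without multiple covers.}
Gluing opposite sides of the toric boundary of $\P^1\times\P^1$ gives a degenerate
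abelian surface. If the gluing is twisted by suitable roots of unity, curves on the
quadric deform to curves in a primitive class all of whose members are reduced. In
such a class the descendant invariants are enumerative after the correction for
elliptic tails, and they can be computed in closed form (Section~\ref{Sec:ab}).
Every honest solution on the quadric survives the deformation, so the closed formula
is an upper bound. Two copies of the plane can in turn be patched into a quadric
(Section~\ref{Sec:up}).

\intro{Floor diagrams.}
A vertical edge of a floor diagram can be fixed by a vertical tangent line instead of
a point. Summing over the weight and length of the edge produces $B$ in the first
case and $A$ in the second. This gives the lower bound for one ruling. The
Khovanskii-Teissier inequality passes to two rulings, and patchworking passes to the
plane (Section~\ref{Sec:low}).

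\intro{Limits of the result.}
The exact characteristic numbers are not obtained, and for general lines in the plane
the factor $\exp(b^2/20n)$ is not removed; Remark~\ref{finer} records what the exact
rate may be. The lower bound says nothing when $g=O(d)$. Flag conditions are not
treated.

\intro{Related work.}
For point conditions and fixed genus, asymptotics are found in
Itenberg-Kharlamov-Shustin~\cite{IKS} and Guo-Tian-Xu~\cite{GTX}. The series $A$ is
familiar as the weight of a point from G\"ottsche~\cite{Go} and
Bryan-Leung~\cite{BL}. Section~\ref{Sec:ab} uses the methods of \cite{MPT} and
\cite{BOPY}, where descendant series of K3 and abelian surfaces are shown to be
quasimodular; closed formulas of a similar shape for K3 surfaces were proposed by
Oberdieck~\cite{Ob}. Patchworking of singular curves is due to Shustin~\cite{Sh},
following Viro. The idea of changing the divisibility of a class by twisting a
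degenerate abelian surface is taken from Blomme~\cite{Bl}. Floor diagrams were
introduced by Brugall\'e-Mikhalkin~\cite{BM}, and were applied to tangency conditions
in genus $0$ in \cite{BBM}.

\section{Tangency conditions and characteristic numbers}

\subsection{Preliminaries}

\para{Set-up.}
The ground field is $\CC$. Let $S$ be a smooth projective surface, let $\pi$ be the
universal curve over $\M_g(S,\beta)$, and let $f$ be the universal map. For
$D\in H^2(S,\Q)$ put
\[
\mu=\pi_*f^*[\mathrm{pt}],\qquad \tau(D)=\pi_*\big(c_1(\omega_\pi)\,f^*D\big).
\]
Top products of these divisor classes against the virtual class are first enumerative
descendants in the sense of \cite{GKP}. Incidence to a point has class $\mu$, and
tangency to a curve $D$ has class $\tau(D)+D^2\mu$. If $D$ is a fibre of a morphism
from $S$ to a curve, then $\tau(D)$ is the class of the divisor of maps whose branch
divisor \cite{FP} contains a given point.

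\para{Severi varieties.}\label{severi}
Let $S$ be $\P^2$ or $\P^1\times\P^1$ and let $L$ be ample. The reduced curves in
$|L|$ with total delta invariant $\delta$ form a family of codimension $\delta$, whose
general members are nodal. The irreducible ones form an irreducible family
(Harris~\cite{Ha}, Tyomkin~\cite{Ty}).

On the closure of this last family in $\M_g(S,\beta)$, incidence to a point and
tangency to a member of a base-point-free system are conditions without base points.
Their classes are therefore nef. Their top products are the characteristic numbers:
for general conditions, the solutions are reduced points corresponding to nodal curves
with simple tangencies (\cite{GKP}, 3.3, and \cite{V1}). Since $\mu$ is pulled back
from $|L|$, points may be replaced by general hyperplanes of $|L|$.

\subsection{Notation and main results}

\para{Notation.}
On $\P^1\times\P^1$, with coordinates $(x,y)$, let $N_{d_1,d_2}(a;b_1,b_2)$ count the
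irreducible curves whose equation has degrees $d_1$ in $x$ and $d_2$ in $y$, through
$a$ points, tangent to $b_1$ lines $x=\text{const}$ and to $b_2$ lines
$y=\text{const}$. We write $b=b_1+b_2$. On either surface $n=a+b$ is the number of
conditions, and $\delta=\dim|L|-n$ is the number of nodes. It is always assumed that
$\delta$ and the genus are non-negative. Define
\[
\varphi(a,b,\delta)=\inf_{0<q<1}\Big(a\log\frac{A(q)}q+b\log\frac{B(q)}q
+\delta\log\frac1q\Big).
\]
This function is homogeneous of degree one and non-decreasing in each variable. All
implied constants below are absolute, so in the proofs $d$ may be assumed large.

\begin{theorem}\label{plane}
There is a constant $c$ such that for all $d\ge3$ and all $a,b$,
\[
-c\,n^{2/3}d^{1/3}\log^2d\;\le\;\log N_d(a,b)-b\log d-\varphi(a,b,\delta)\;\le\;
\frac{b^2}{20n}+c\,d\log d .
\]
\end{theorem}

\begin{theorem}\label{quadric}
There is a constant $c$ such that for all $d\ge2$, $a\ge3d$ and all $b_1,b_2$,
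\[
-c\sqrt{nd}\,\log^2d\;\le\;\log N_{d,d}(a;b_1,b_2)-b\log d-\varphi(a,b,\delta)\;\le\;
\frac{b_1b_2}{5n}+c\,d\log d .
\]
\end{theorem}

\begin{example}
Take $a=0$ in the plane, with $n/(d\log^6d)\to\infty$ and $n/d^2\to0$. As $x\to0$ we
have $B(e^{-x})\sim\pi^2/3x^2$, so the infimum is attained at $x\sim4n/d^2$. Hence
\[
N_d(0,n)^{1/n}\sim e^{\vartheta/20}\,\frac{\pi^2e^2}{48}\,\frac{d^5}{g^2},
\qquad0\le\vartheta\le1 .
\]
Since $\pi^2e^2/48=1.519\ldots$, this gives the estimate in the introduction.
\end{example}

\subsection{The three series}

A prime denotes the derivation $q\,d/dq$, so that $B'=2A$. A third series will account
for the points where two tangency conditions cross:
\begin{equation}\label{defC}
C(q)=\sum_{k,l\ge1}\frac{2(k-l)^2}{k+l}\,\sigma(k)\sigma(l)\,q^{k+l},
\qquad\text{so that}\quad C'=2BA'-4A^2 .
\end{equation}

\begin{lemma}\label{series}
\textup{(i)} $0\le C\le\frac25AB$ for $0<q<1$.

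\textup{(ii)} Let $k$ be a random integer whose law is proportional to the terms of
$A(q)$, or of $B(q)$. Then $\Ex(k-1)$ is bounded above and below by constant multiples
of $q/(1-q)$. Moreover $\Ex(k-1)^2=O(q(1-q)^{-2})$, and
$\Ex(k^2e^{\theta k})=O((1-q)^{-2})$ for $0\le\theta\le(1-q)/2$.

\textup{(iii)} In the range $1\le a+b\le2d^2$, $0\le\delta\le2d^2$, we have
$\varphi=O((a+b)\log d)$. Changing the arguments by at most $j$ changes $\varphi$ by
$O((j+1)\log d)$.
\end{lemma}

\begin{proof}
(i) Let $\sigma_3(m)$ be the sum of the cubes of the divisors of $m$. Ramanujan's
differential equations \cite{Ra} give the classical identities
\begin{align*}
12\sum_{k+l=m}\sigma(k)\sigma(l)&=5\sigma_3(m)+(1-6m)\sigma(m),\\
12\sum_{k+l=m}kl\,\sigma(k)\sigma(l)&=m^2\sigma_3(m)-m^3\sigma(m).
\end{align*}
They yield $\frac25AB-C=\frac2{15}\sum m(m-1)\sigma(m)q^m$.

(ii) Since $\sum_{k\le X}\sigma(k)$ is of order $X^2$, the sum $\sum k^j\sigma(k)q^k$
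is of order $q(1-q)^{-j-2}$. For $q$ near $1$ this gives the first two claims, and
otherwise they follow from the leading terms. For the third, note that
$qe^\theta\le\sqrt q$.

(iii) The first claim follows by taking $q=1-d^{-3}$. By (ii), the function being
minimized increases for $q\ge1-d^{-3}$. Replacing $q<d^{-3}$ by $d^{-3}$ increases it
by at most $O(1)$. For $d^{-3}\le q\le1-d^{-3}$, the coefficients of $a,b,\delta$ are
$O(\log d)$.
\end{proof}

\section{Descendant invariants of abelian surfaces}\label{Sec:ab}

\subsection{The tangency potential}

\para{Reduced invariants.}\label{reduced}
Let $X$ be an abelian surface and $\beta$ a primitive curve class with $\beta^2=2m$.
The reduced virtual class of $\M_g(X,\beta)$ has dimension $g$. Put
\[
\widetilde G_\beta(u,D)=\sum_g\int_{[\M_g(X,\beta)]^{\rm red}}
\exp\big(u\mu+\tau(D)\big).
\]
Three standard facts will be used (see \cite{BOPY}, \cite{MPT}).

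(a) The reduced class is invariant under deformations of $(X,\beta)$, and equivariant
under translations. For $m>0$ the pairs $(X,\beta)$ form one deformation class, with
monodromy Zariski dense in $SO(\beta^\perp)$. Hence $\widetilde G_\beta$ depends only
on $u$, $m$, $D\cdot\beta$ and $D^2$.

(b) The degeneration formula \cite{Li} holds for the degeneration of $X$ to the normal
cone of disjoint elliptic curves, with the reduced class on the side of $X$ and the
ordinary class on the ruled surfaces.

(c) The formula of Bryan-Leung~\cite{BL} reads $\int\mu^g=g\,[q^m]A^{g-1}$.

\begin{prop}\label{virtual}
Put $\widetilde B=B-\frac1{12}$ and $\widetilde C=C-\frac16A$. For $m>0$,
\[
\widetilde G_\beta(u,D)=[q^m]\,\big(u+D^2\widetilde B\big)
\exp\big(uA+(D\cdot\beta)\widetilde B+\tfrac12D^2\widetilde C\big).
\]
\end{prop}

\begin{proof}
By (a) we may take $X=E_1\times E_2$ with non-isogenous factors, and
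\[
U=[E_1\times\mathrm{pt}],\quad V=[\mathrm{pt}\times E_2],\quad\beta=U+mV,\quad
D=vV+\lambda U .
\]
Then $D\cdot\beta=v+m\lambda$ and $D^2=2v\lambda$. Every stable map has exactly one
horizontal component, which maps isomorphically to some $E_1\times\{y\}$. Let $\eps$
be the pull-back of the point class under $y$. Write
\[
\langle\alpha\rangle=\sum_{m\ge0}\sum_gq^m\int\alpha\,e^{\lambda\tau(U)}
\;\in\;\Lambda=\Q[[q,\lambda]] .
\]

\emph{Translations.} Except when $(g,m)=(1,0)$, the group $E_1$ acts on the moduli
space with finite stabilizers. The reduced class and the classes $\eps$, $\tau(U)$
come from the quotient. Therefore $\langle1\rangle=0$ and $\langle\eps\rangle=1$. On
an orbit, $\mu$ has degree $m$ and $\tau(V)$ has degree $2g-2$. So for any monomial
$\alpha$ in $\eps$ and $\tau(U)$,
\begin{equation}\label{orbit}
m\int\tau(V)\,\alpha=(2g-2)\int\mu\,\alpha .
\end{equation}

\emph{Factorization.} Consider $r$ insertions $\gamma_1,\dots,\gamma_r$, each equal to
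$\mu$ or $\tau(V)$. Degenerate $X$ to the normal cone of $r$ vertical fibres, and move
one insertion to each bubble $\P^1\times E_2$. The class $\tau(U)$ is the sum of the
corresponding classes of the pieces, formed with the logarithmic dualizing sheaf.

Each bubble has a single contact point. Pushing its contribution forward by evaluation
at this point gives an even class
$h_i\in H^{\rm ev}(E_2,\Lambda)=\Lambda[\eps]/\eps^2$. A bubble without insertion
gives a class $h_0$ with constant term $1$. On the side of $X$, all $r$ evaluation
maps are equal to $y$. Thus $\langle\eps^i\prod\gamma_j\rangle$ is the value of a
$\Lambda$-linear functional at $\eps^i\prod h_j$. The same functional takes the value
$\langle\eps^i\rangle$ at $\eps^ih_0^r$. It follows that
$\langle\eps^i\prod\gamma_j\rangle$ is the coefficient of $\eps$ in
$\eps^i\prod(h_j/h_0)$. In other words,
\begin{equation}\label{product}
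\big\langle e^{u\mu+v\tau(V)}\big\rangle=(uP_1+vQ_1)\,e^{uP_0+vQ_0},
\end{equation}
where $P_0=\langle\eps\mu\rangle$, $P_1=\langle\mu\rangle$,
$Q_0=\langle\eps\tau(V)\rangle$ and $Q_1=\langle\tau(V)\rangle$.

The coefficient of $\lambda^k$ has genus $k+2$ in $P_0,Q_0$ and genus $k+1$ in
$P_1,Q_1$. So \eqref{orbit} becomes
\begin{equation}\label{ode}
q\partial_qQ_0=2(1+\lambda\partial_\lambda)P_0,\qquad
q\partial_qQ_1=2\lambda\partial_\lambda P_1 .
\end{equation}
For $m=0$ we have $\tau(U)=(2g-2)\eps$, so only genus $2$ contributes to $Q_0$ and
$Q_1$. These maps have one contracted elliptic tail. The tail counts twice in the
branch divisor and has virtual degree $-\frac1{24}$ (\cite{GKP}, 4.3). Hence
$Q_0=-\frac1{12}$ and $Q_1=-\frac\lambda6$ at $q=0$.

\emph{Solution.} At $\lambda=0$, fact (c) gives $P_0=A$ and $P_1=1$, and then
$Q_0=\widetilde B$ and $Q_1=0$. By (a), this proves the proposition whenever $D^2=0$.
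Apply it to $D=\lambda U$. Define $z$ by $z=qe^{\lambda\widetilde B(z)}$ and put
$J=(1-2\lambda A(z))^{-1}$. Lagrange inversion says that for any series $F$,
\begin{equation}\label{lagrange}
\sum_{m\ge0}q^m\,[z^m]\,F(z)e^{m\lambda\widetilde B(z)}=J\,F(z).
\end{equation}
Comparing with \eqref{product} at $v=0$, we find $P_0=A(z)$ and $P_1=J$.

Now $q\partial_q\log z=J$ and $\partial_\lambda\log z=J\widetilde B(z)$. By
\eqref{defC}, the right hand sides of \eqref{ode} are therefore
\[
J\big(2A+\lambda(2\widetilde BA'-4A^2)\big)
=q\partial_q\big(\widetilde B+\lambda\widetilde C\big)
\qquad\text{and}\qquad q\partial_q\big(2\lambda J\widetilde B\big),
\]
all series being evaluated at $z$. The constant terms agree as well, so
$Q_0=\widetilde B+\lambda\widetilde C$ and $Q_1=2\lambda J\widetilde B$. Substitute in
\eqref{product} and use \eqref{lagrange} once more.
\end{proof}

\subsection{Enumerative significance}

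\para{Assumption on $X$.}\label{assumption}
Suppose that the N\'eron-Severi group of $X$ is $\Z F_1\oplus\Z F_2$, where $F_1,F_2$
are fibres of maps to elliptic curves. Put $\beta=F_1+F_2$ and $m=F_1\cdot F_2$. An
effective class has non-negative coefficients. So a curve of class $\beta$ is either
integral or a union of two fibres, one of each kind.

Maps from smooth curves of genus $g$ in class $\beta$ form a generically smooth family
of pure dimension $g$, whose general members are immersions \cite{DS}. Let
$N_X(a;b_1,b_2)$ be the degree of $\mu^a\tau(F_1)^{b_1}\tau(F_2)^{b_2}$ on its closure,
where $g=a+b_1+b_2$.

\begin{prop}\label{closed}
For $a\ge3$,
\begin{multline*}
\sum_{b_1,b_2}N_X(a;b_1,b_2)\frac{s_1^{b_1}s_2^{b_2}}{b_1!\,b_2!}\\
=[q^m]\,\big(aA^{a-1}+2ms_1s_2A^aB\big)\exp\big(m(s_1+s_2)B+ms_1s_2C\big).
\end{multline*}
\end{prop}

\begin{proof}
Impose general points and general fibres on the whole of $\M_g(X,\beta)$. As $a\ge3$,
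the image of a solution is integral, say of geometric genus $g_0$. The source differs
from the normalization of the image over finitely many \emph{special} points of $X$.
By stability, each of them raises the genus by at least one.

A fibre condition is satisfied by a branch point of the normalization or by a special
point, and a special point lies on at most two of the given fibres. If it is a
singular point of the image, each such fibre still imposes one condition on the image.
If it is a smooth point, the first fibre imposes none and the second imposes one.
Since the image moves in dimension $g_0$, there must be at least $g-g_0$ smooth
special points. So all special points are smooth points of the image, and each carries
a contracted tail of genus one. Each tail accounts for one fibre, or for two fibres of
different kinds, and the image is a general member of its family.

These are the loci evaluated in \cite{GKP}, 4.3 and 4.4. The moduli space is smooth
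along them. The reduced obstruction bundle is the sum over the tails of the dual Hodge
line, tensored with the normal line of the image. So each tail gives $-\frac1{24}$,
times $2$ for each fibre that it accounts for. A tail on one fibre has $m$ positions.
A tail on two fibres also has $m$ positions, and imposes a further point condition.

Let $G$ be the exponential generating function of the numbers $N_X$, and put
$D=s_1F_1+s_2F_2$. In degrees $\ge3$ in $u$, we have shown
\[
\widetilde G_\beta=\exp\big(-\tfrac1{12}(D\cdot\beta+D^2\partial_u)\big)\,G .
\]
The inverse operator multiplies by $e^{D\cdot\beta/12}$ and replaces $u$ by
$u+D^2/12$. This turns $\widetilde B,\widetilde C$ into $B,C$ in
Proposition~\ref{virtual}.
\end{proof}

\section{Patchworking and upper bounds}\label{Sec:up}

\subsection{Patchworking with tangency conditions}

\para{Nondegenerate solutions.}
A curve $F=0$ with $\delta$ nodes, tangent to $b$ given curves and subject to $a$
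linear conditions, solves a square system of equations. The unknowns are the
coefficients of $F$ up to scale, the nodes, and the points of tangency. For general
conditions, the Jacobian at each solution counted in \ref{severi} is invertible. By
the implicit function theorem, such solutions persist under any small perturbation of
the equations.

\para{Tiles.}
Let $\Delta$ be the Newton polygon of a linear system on $\P^2$ or $\P^1\times\P^1$.
Let $\Delta_1,\dots,\Delta_T$ be disjoint polygons in its interior, called
\emph{tiles}. Each is assumed to be a Newton polygon of the same two kinds, up to
translation and change of sign. Suppose we are given integral affine functions
$l_k(i,j)=\alpha_ki+\beta_kj+\gamma_k$ such that on $\Delta_k$ the function $l_k$ is
strictly larger than all the others. The $k$'th \emph{chart} is the substitution
$(x,y)\mapsto(t^{-\alpha_k}x,t^{-\beta_k}y)$.

Let $D_1(t),\dots,D_b(t)$ be members of base-point-free systems. We say that $D_\nu$
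\emph{serves} the tile $\Delta_k$ if in the $k$'th chart it converges, as $t\to0$, to
a line or a rule of the surface of $\Delta_k$. For each tile these limits are assumed
to be general. Fix for each tile numbers $a_k$, $b_k$, $\delta_k$ of points,
tangencies and nodes, adding up to the dimension of its linear system. An
\emph{assignment} sends each $D_\nu$ to a tile that it serves, in such a way that
$\Delta_k$ receives $b_k$ curves.

\begin{lemma}\label{patch}
Consider the characteristic number of irreducible curves with polygon $\Delta$ and
$\delta=\sum\delta_k$ nodes, tangent to general members of $|D_1|,\dots,|D_b|$ and
passing through the complementary number of points. It is at least the sum, over all
assignments, of the product of the characteristic numbers of the tiles.
\end{lemma}

\begin{proof}
Put $\psi=\max l_k$ and $F=\sum c_{ij}t^{\psi(i,j)}x^iy^j$. Let
$F_k=\sum_{\Delta_k}c_{ij}x^iy^j$. Impose the following linear conditions: $c_{ij}=0$
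outside the tiles; $F_k$ vanishes at $a_k$ general points; and $T$ general linear
forms, one in each $F_k$, take equal values. In the $k$'th chart, $t^{-\gamma_k}F$
tends to $F_k$. So at $t=0$ the system splits into the systems of the tiles. Each
assignment and each choice of solutions on the tiles thus gives a nondegenerate
solution for small $t$. The resulting curves are distinct, since a solution on a tile
satisfies no further general condition.

Near such an $F$, the curves that retain the $\delta$ nodes form a smooth family of
codimension $\delta$. The coefficients outside the tiles are independent on it. Its
general member therefore meets the toric boundary transversely. So it is reduced, and
by \ref{severi} it has no other singularities. The two branches at any node lie on one
component, because $F_k$ is irreducible. Being connected, the curve is irreducible.
It remains to perturb all the conditions to general ones.
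\end{proof}

\subsection{From the quadric to an abelian surface}

\para{Twisted tori.}\label{tori}
Let $p_1,p_2\ge2$ be coprime, and let $\zeta_i=\exp(2\pi\sqrt{-1}/p_i)$. For small and
very general $t_1,t_2$, let $X$ be the quotient of $(\CC^*)^2$ by
\[
\gamma_1:(x,y)\mapsto(t_1^2x,\zeta_2y),\qquad
\gamma_2:(x,y)\mapsto(\zeta_1x,t_2^2y).
\]
The functions $x^{p_1}$ and $y^{p_2}$ map $X$ to the non-isogenous elliptic curves
$\CC^*/t_i^{2p_i\Z}$. Their fibres $F_1,F_2$ are connected, and $m=F_1\cdot F_2=p_1p_2$.

Assumption~\ref{assumption} holds. Indeed, $F_1$ and $F_2$ span the N\'eron-Severi
group over $\Q$. Let $e_1,e_2\in H_1(X,\Z)$ be the coordinate circles. As alternating
forms in the basis $e_1,e_2,\gamma_1,\gamma_2$, the two classes have the non-zero
entries
\[
F_1(e_1,\gamma_1)=p_1,\quad F_1(\gamma_2,\gamma_1)=1,\qquad
F_2(e_2,\gamma_2)=p_2,\quad F_2(\gamma_1,\gamma_2)=1 .
\]
So $r_1F_1+r_2F_2$ is integral only if $p_1r_1$, $p_2r_2$ and $r_1-r_2$ are integers.
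By coprimality, $r_1$ and $r_2$ are then integers.

\begin{prop}\label{compare}
For $a\ge1$,
\[
p_1^{b_1}p_2^{b_2}\,N_{p_1-1,p_2-1}(a;b_1,b_2)\le N_X(a+2;b_1,b_2).
\]
\end{prop}

\begin{proof}
For $\kappa_1,\kappa_2\in\CC^*$, consider the Laurent series $F=\sum c_{ij}x^iy^j$ with
\[
c_{i+p_1,j}=\kappa_1t_1^{2i+1}\zeta_2^j\,c_{ij},\qquad
c_{i,j+p_2}=\kappa_2t_2^{2j+1}\zeta_1^i\,c_{ij}.
\]
They converge, and they have the same factors of automorphy as a product of two theta
functions of degree one in $x^{p_1}$ and $y^{p_2}$. So they are the sections of a line
bundle of class $\beta$, and $\kappa_1,\kappa_2$ are local coordinates on the Picard
variety. The free coefficients are those with $0\le i<p_1$, $0\le j<p_2$. As
$t_1,t_2\to0$, the series tends to the polynomial with these coefficients, uniformly
on compact sets.

Impose $a$ general points of $(\CC^*)^2$, and tangency to general fibres
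$x^{p_1}=\text{const}$ and $y^{p_2}=\text{const}$. In $(\CC^*)^2$ these equations
define $p_1$ vertical and $p_2$ horizontal lines respectively. There are
$p_1^{b_1}p_2^{b_2}$ ways to select one line from each fibre. Each selection gives
$N_{p_1-1,p_2-1}(a;b_1,b_2)$ nondegenerate solutions at $t_1=t_2=0$. Different
selections give different curves: by invariance under $PGL_2\times PGL_2$, no two
branch points of a general curve have a root of unity as their ratio.

Impose also the point $(x_0/t_1,y_0)$, with $x_0,y_0$ general. After multiplication by
$t_1^{p_1-1}$, this condition tends to
\[
\sum_{0\le j<p_2}c_{p_1-1,j}\,y_0^j
+\kappa_1x_0\sum_{0\le j<p_2}c_{0,j}\,(\zeta_2y_0)^j=0,
\]
which determines $\kappa_1\in\CC^*$. A second point determines $\kappa_2$ in the same
way. All these solutions persist for small $t_1,t_2$.

Near each of them, the curves retaining the $\delta$ nodes form a smooth family of
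dimension $m+1-\delta=a+2+b\ge3$. By \ref{assumption}, its general member is integral
of geometric genus $m+1-\delta$. After perturbing the conditions to general ones,
each solution therefore contributes at least $1$ to $N_X(a+2;b_1,b_2)$.
\end{proof}

\subsection{The upper bounds}

\para{Choice of $q$.}
Let $a,b,\delta$ be as in either theorem. Let $q$ be the point where the infimum
defining $\varphi(a,b,\delta+1)$ is attained, so that $aA'/A+bB'/B=n+\delta+1$. By
Cauchy-Schwarz, $A'/A\ge B'/B=2A/B$. Hence
\begin{equation}\label{saddle}
\frac AB\le\frac{n+\delta+1}{2n}.
\end{equation}
By Lemma~\ref{series}, the logarithms of $q$, $A$ and $B$ are $O(\log d)$, and
\begin{equation}\label{value}
\log\big(q^{-n-\delta}A^aB^b\big)=\varphi(a,b,\delta)+O(\log d).
\end{equation}

Take $p_1=d+3$ and $p_2=d+4$. The series in Proposition~\ref{closed} have
non-negative coefficients. So Propositions~\ref{closed} and~\ref{compare}, with
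$s_i=v_i/p_i$, give
\begin{multline}\label{master}
\sum_{b_1,b_2}N_{d+2,d+3}(a^*;b_1,b_2)\frac{v_1^{b_1}v_2^{b_2}}{b_1!\,b_2!}\\
\le d^{O(1)}q^{-m}A^{a^*}\exp\big((d+4)(v_1+v_2)B+v_1v_2C\big)
\end{multline}
for $1\le a^*\le m$ and $0\le v_i\le d^{O(1)}$.

\para{The quadric.}
Place a square of side $d$ as a single tile in the rectangle of sides $d+2$ and $d+3$.
Lemma~\ref{patch} gives $N_{d,d}(a;b_1,b_2)\le N_{d+2,d+3}(a^*;b_1,b_2)$, where
$a^*=a+O(d)$. Also $m=n+\delta+O(d)$. Apply \eqref{master} with $v_i=b_i/dB$. By
Stirling's formula and \eqref{value},
\[
\log N_{d,d}(a;b_1,b_2)\le b\log d+\varphi(a,b,\delta)+v_1v_2C+O(d\log d).
\]
Since $n+\delta=d^2+2d$, Lemma~\ref{series}(i) and \eqref{saddle} give
\[
v_1v_2C\le\frac{2b_1b_2A}{5d^2B}\le\frac{b_1b_2}{5n}+O(d).
\]
This is the upper bound in Theorem~\ref{quadric}.

\para{The plane.}
In the same rectangle take the two tiles
\[
\Delta_1=\{i,j\ge1,\ i+j\le d+2\},\qquad\Delta_2=(d+2,d+3)-\Delta_1,
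\]
with $l_1=0$ and $l_2=2(i+j)-2d-5$. Both are triangles of size $d$. A general curve
$c_0+c_1x+c_2y+c_3t^2xy=0$ serves both as a general line. Its tangency class is the
sum of the vertical class, the horizontal class, and $2\mu$. Using $2b$ such curves,
Lemma~\ref{patch} gives
\[
\binom{2b}bN_d(a,b)^2\le\sum_{j+b_1+b_2=2b}\frac{(2b)!\,2^j}{j!\,b_1!\,b_2!}\,
N_{d+2,d+3}(a^*+j;b_1,b_2).
\]
Now $a^*=2a+O(d)$ and $m=2(n+\delta)+O(d)$. Apply \eqref{master} with $v_1=v_2=v$ and
take square roots:
\begin{equation}\label{upper}
N_d(a,b)\le d^{O(d)}\,q^{-n-\delta}A^a\,\frac{b!}{v^b}\,
\exp\big(vA+(d+4)vB+\tfrac12v^2C\big).
\end{equation}
Put $v=b/dB$. Since $n+\delta=d(d+3)/2$, inequality \eqref{saddle} gives $vA=O(d)$ and
\[
\tfrac12v^2C\le\frac{b^2A}{5d^2B}\le\frac{b^2}{20n}+O(d).
\]
By Stirling's formula and \eqref{value}, this is the upper bound in
Theorem~\ref{plane}.

\begin{remark}\label{finer}
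Inequality \eqref{upper} holds whenever $v$, $1/q$ and $1/(1-q)$ are bounded by a
fixed power of $d$. Minimizing over both $q$ and $v$ gives a slightly better bound. We
expect this minimum to be the true exponential rate, but have no proof.
\end{remark}

\section{Floor diagrams and lower bounds}\label{Sec:low}

\subsection{Vertical tangent lines}

\para{Floor diagrams.}\label{floors}
Consider curves of bidegree $(d,d)$. There are $d$ floors, separated by $d-1$ gaps. An
\emph{edge} $e$ joins two floors. It has a weight $w_e\ge1$, and crosses $s_e\ge1$
consecutive gaps. A \emph{diagram} is a collection of edges that connects the floors
and has total weight $d$ across every gap. In addition, $d$ ends of weight one leave
the first floor downwards, and $d$ leave the last floor upwards. If there are $r$
edges, then
\begin{equation}\label{area}
r=n-3d,\qquad\sum_e(w_es_e-1)=\delta .
\end{equation}

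We recall the correspondence theorem of \cite{BM}, in the form given by degenerating
the $y$-line to a chain (\cite{Li}, \cite{CP}). Take $n$ points $(x_k,t^{-h_k}y_k)$
with $x_k,y_k$ general and with distinct integer heights $h_k$. Match them with the
floors, edges and ends of a diagram, compatibly with the order. As $t\to0$, exactly
$\prod w_e^2$ of the curves through the points converge to the corresponding broken
curve. In this curve, each floor maps isomorphically to the $x$-line. Each edge $e$ is
a chain of totally ramified vertical covers of degree $w_e$, lying over the
$x$-coordinate $\xi_e$ of its point.

\begin{lemma}\label{floorbound}
For $a\ge3d$,
\[
N_{d,d}(a;b_1,b_2)\ge N_{d,d}(a;b,0)\ge
\sum\ \prod_{i\le a-3d}\frac{w_i^2s_i}{d-1}\ \prod_{i>a-3d}2w_i ,
\]
where the sum is over all sequences of $r$ edges that form a diagram.
\end{lemma}

\begin{proof}
The Khovanskii-Teissier inequality (\cite{La}, 1.6) for nef classes on the irreducible
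variety of \ref{severi} gives
\[
N_{d,d}(a;b_1,b_2)^b\ge N_{d,d}(a;b,0)^{b_1}N_{d,d}(a;0,b)^{b_2}.
\]
By symmetry, this proves the first inequality.

For the second, put the $i$'th floor at height $ni$, and write the equation of a curve
as $\sum_{i=0}^dt^{ni(i+1)/2}f_i(x)y^i$. To a curve in the Severi variety associate
the point $[f_0:\dots:f_d]$ and the branch divisor of $x$ on its normalization. Let
$\Gamma_t\subset\P^{d^2+2d}\times\P^{2r}$ be the closure of the set of these pairs.
The two hyperplane classes are $\mu$ and the class $\nu$ of vertical tangency. So
$N_{d,d}(a;b,0)$ is the degree of $\mu^a\nu^b$ on the limit cycle $\Gamma_0$.

To a diagram associate the $n$-dimensional variety $Y$ on which $f_0,f_d$ are
arbitrary,
\[
f_i=c_i\prod_{e\text{ crossing gap }i}(x-\xi_e)^{w_e}\qquad(0<i<d),
\]
and the branch divisor is $2\sum_e[\xi_e]$. Distinct diagrams give distinct
varieties. The $\prod w_e^2$ curves of \ref{floors} converge to a general point of
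$Y$; the branch divisor has the stated limit because $x$ contracts each edge to a
node. So $Y$ is a component of $\Gamma_0$. The limits of the point conditions cut $Y$
at that point with multiplicity $\prod w_e$. Hence $Y$ has multiplicity at least
$\prod w_e$ in $\Gamma_0$.

The variety $Y$ is the image of a $\P^{3d}$-bundle over $(\P^1)^r$, under a map whose
degree is the number of automorphisms of the diagram. Let $z_e$ be the point classes
of the factors, and let $\eta_i=\sum w_ez_e$, summed over the edges crossing gap $i$.
Then $\nu=2\sum z_e$, and $\mu^a$ pushes forward to the complete symmetric polynomial
of degree $a-3d$ in $\eta_1,\dots,\eta_{d-1}$. Coefficient by coefficient, this
polynomial is at least the $(a-3d)$'th power of
\[
\frac{\eta_1+\dots+\eta_{d-1}}{d-1}=\sum_e\frac{w_es_e}{d-1}\,z_e .
\]
Integrate, multiply by $\prod w_e$, and sum over the diagrams. The other components of
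$\Gamma_0$ contribute non-negatively.
\end{proof}

\subsection{Random diagrams}

We now prove the lower bound in Theorem~\ref{quadric}. Most edges are chosen at
random, and the rest are used to fill up the gaps.

Put $\rho=\sqrt{d/n}\,\log d$. Lemma~\ref{floorbound} shows that the characteristic
number is positive. By Lemma~\ref{series}(iii), this suffices when $\rho>\frac12$. So
assume $\rho\le\frac12$, and put
\[
a_0=\lfloor(1-\rho)(a-3d)\rfloor,\quad b_0=\lfloor(1-\rho)b\rfloor,\quad
r_0=a_0+b_0,\quad\delta_0=(1-\rho)\delta .
\]
Then $r_0\ge n/4$, and $d\le r-r_0=O(\rho n)$.

\para{Random edges.}
Let $q\le1-d^{-2}$. Choose $r_0$ edges independently. A given edge has probability
\[
\frac{w^2s\,q^{ws}}{(d-1)A_d}\quad\text{for the first $a_0$ choices},\qquad
\frac{2w\,q^{ws}}{(d-1)B_d}\quad\text{for the other $b_0$}.
\]
An edge crossing $s$ gaps has $d-s$ positions. So the normalizing constants $A_d,B_d$
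are obtained from
\[
A=\sum_{w,s}w^2s\,q^{ws},\qquad B=\sum_{w,s}2w\,q^{ws}
\]
by inserting the factor $\max(0,1-\frac{s-1}{d-1})$. The average number of divisors of
the integers up to $X$ is $O(\log X)$. Hence this factor changes $A$, $B$ and the
first two moments of $ws-1$ only by factors $1+O(d^{-1}\log d)$.

Let $Z=\sum(w_es_e-1)$, summed over the random edges, and let $\Sigma$ be its standard
deviation. By Lemma~\ref{series}(ii) we can choose $q$ so that
\[
\Ex Z+2\Sigma=\delta_0 .
\]
(If $\delta=0$, take $q=0$ and read the formulas as limits.) The same lemma gives
\[
(1-q)^{-1}=O(d^2/n),\qquad\Sigma\log(1/q)=O(\sqrt n).
\]

\begin{lemma}\label{likely}
With probability at least $\frac12$, we have $\delta_0-4\Sigma\le Z\le\delta_0$, and
the total weight across every gap is less than $d$.
\end{lemma}

\begin{proof}
The first condition has probability at least $\frac34$, by Chebyshev's inequality. Let
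$W$ be the total weight across a given gap. At most $s$ positions of an edge cross
this gap. Since $r_0+\delta_0\le(1-\rho)d(d-1)$, it follows that
\[
\Ex W\le\big(1+O(d^{-1}\log d)\big)\frac{r_0+\Ex Z}{d-1}\le(1-\tfrac\rho2)d .
\]
Use $e^x\le1+x+x^2e^x$ for $x\ge0$, together with Lemma~\ref{series}(ii). For
$0\le\theta\le(1-q)/2$ this gives
\[
\log\Ex\,e^{\theta(W-\Ex W)}=O\Big(\frac{\theta^2n}{d(1-q)^2}\Big)
=O(\theta^2d^3/n).
\]
Take $\theta$ to be a small constant multiple of $\rho n/d^2$. Then $W\ge d$ has
probability at most $\exp(-c\rho^2n/d)=\exp(-c\log^2d)$, for some $c>0$. Summed over
the gaps, this is less than $\frac14$.
\end{proof}

\para{Completing the diagram.}
Consider an outcome as in Lemma~\ref{likely}. Every gap has room left, and the total
room is $r-r_0+\delta-Z\ge r-r_0$. So the gaps can be filled exactly by $r-r_0$ edges
with $s=1$, at least one in each gap. The result is connected, and hence a diagram.

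In Lemma~\ref{floorbound}, reserve $a_0$ places of the first kind and $b_0$ of the
second for the random edges. Each added edge contributes a factor at least $1/d$. The
random edges contribute the probability of the outcome times
$(A_d/q)^{a_0}((d-1)B_d/q)^{b_0}q^{-Z}$. Summing over the outcomes,
\[
N_{d,d}(a;b_1,b_2)\ge\tfrac12\,d^{-(r-r_0)}\Big(\frac{A_d}q\Big)^{a_0}
\Big(\frac{(d-1)B_d}q\Big)^{b_0}q^{-\delta_0+4\Sigma}.
\]
The logarithm of the right hand side is at least
$b_0\log d+\varphi(a_0,b_0,\delta_0)-O(\rho n\log d)$. By homogeneity and
Lemma~\ref{series}(iii), this is
$b\log d+\varphi(a,b,\delta)-O(\rho n\log d)$. Since
$\rho n\log d=\sqrt{nd}\,\log^2d$, Theorem~\ref{quadric} is proved.\qed

\subsection{Plane curves}

\begin{lemma}\label{swap}
$N_d(a+1,b)\le2d^2\,N_d(a,b+1)$. In particular, all the numbers $N_d(a,b)$ are
positive.
\end{lemma}

\begin{proof}
Consider the one-parameter family cut out by $a$ points and $b$ lines. Its dual curves
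have degree $d^*\le d^2$, and they form a curve of degree $N_d(a,b+1)$ in the linear
system of that degree. If a member passes through a given general point, then its dual
meets the corresponding line in a non-reduced divisor. The discriminant of this
divisor has degree $2d^*-2$, and vanishes on no component of the family. Now apply
B\'ezout's theorem. Positivity follows, since Severi varieties are non-empty.
\end{proof}

\para{Tiling the triangle.}
Put $K=\lfloor(n/d)^{1/3}\rfloor$ and $\ell=\lfloor d/K\rfloor$. If $K$ is bounded,
the lower bound in Theorem~\ref{plane} follows from positivity. So let $K$ be large.
Note that $K\le d^{1/3}$ and $Kd\le n/K^2$.

For $j,k\ge0$ with $j+k\le K-1$, place a tile with lower left corner
$(j\ell+1,k\ell+1)$. It is a square of side $\ell-2$ if $j+k<K-1$, and a triangle of
size $\ell-3$ if $j+k=K-1$. Take
\[
l_{jk}(i_1,i_2)=ji_1+ki_2-\ell\tbinom{j+1}2-\ell\tbinom{k+1}2 .
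\]
For $0\le j\le K-1$, a general line
\[
c_1t^jx+c_2t^{K-1-j}y=1
\]
serves the $K-1-j$ squares of column $j$ as a vertical rule, and the $j$ squares of
row $K-1-j$ as a horizontal rule. Thus each of these $K$ types of line serves $K-1$
squares.

\para{Distributing the conditions.}
Put $\theta=2(1-1/K)/K^2$. Give each square $a_0=\lfloor\theta a\rfloor+3\ell$ points,
and $b_0=\lfloor\theta b/2\rfloor$ tangent rules of each kind. Since
$\theta(n+\delta)+3\ell\le(\ell-1)^2-1$, the corresponding curves have at least
$\theta\delta$ nodes. Their genus is non-negative, because $\theta n\ge2\ell$. Give
each triangle the number of points that determines a rational curve.

The dimensions of the linear systems of the tiles add up to $d(d+3)/2-R$, where
$R=O(Kd)$. So the tiles have $\delta$ nodes in all exactly when they carry $n-R$
conditions. So far they carry $(1-1/K)^2n+O(Kd)$ conditions, which is fewer. Add point
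conditions to the tiles, each removing one node, until the total is $n-R$. This takes
$O(n/K)$ points.

\para{The count.}
Use $(K-1)b_0$ lines of each type, so $b^*=K(K-1)b_0$ lines in all. Then
$0\le b-b^*=O(n/K)$. The number of assignments giving $b_0$ rules of each kind to
every square is
\[
\bigg(\frac{((K-1)b_0)!}{(b_0!)^{K-1}}\bigg)^{K}\ge(K-1)^{b^*}d^{-O(K^2)} .
\]
Apply Lemma~\ref{patch}. The triangles contribute at least $1$, and
Theorem~\ref{quadric} applies to the $\binom K2$ squares. The three terms of that
theorem add up as follows.

The terms $2b_0\log(\ell-2)$, together with the logarithm of the number of
assignments, give $b\log d-O(nK^{-1}\log d)$.

The values of $\varphi$ add up to at least $\varphi(a,b,\delta)-O(nK^{-1}\log d)$.
This follows from homogeneity, monotonicity and Lemma~\ref{series}(iii), since
$\binom K2\theta=1-O(1/K)$.

By Cauchy-Schwarz, the error terms add up to
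$O(\sqrt{K^2n\ell}\,\log^2d)=O(\sqrt{Knd}\,\log^2d)$.

This bounds $\log N_d(n-b^*,b^*)$ from below. By Lemma~\ref{swap}, exchanging $b-b^*$
points for lines costs $O(nK^{-1}\log d)$. Both $n/K$ and $\sqrt{Knd}$ are
$O(n^{2/3}d^{1/3})$, so Theorem~\ref{plane} follows.\qed

\end{document}
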